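\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf{E}\,}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\Xb}{\mathbf{X}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\title{Singular values of all powers of a random matrix:\\
the Lindeberg condition is necessary and sufficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Xb=(N^{-1/2}x_{ij})$ be an $N\times N$ matrix, where the $x_{ij}$ are
independent complex random variables with mean $0$ and variance $1$, whose laws
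may depend on $i,j,N$. Let $F_N^{(m)}$ be the empirical distribution function of
the squared singular values of $\Xb^m$, and let $G^{(m)}$ be the Fuss--Catalan
distribution function. We prove that the Lindeberg condition for second moments
implies
\[
\sup_{m\ge1}\,\sup_{x}\,|F_N^{(m)}(x)-G^{(m)}(x)|\to0\quad\text{in probability}.
\]
Thus the exponent may grow with $N$ at any rate. Conversely, if $\E F_N^{(m)}$
approaches $G^{(m)}$ for a single exponent, fixed or depending on $N$, then the
Lindeberg condition holds. This answers the question of Alexeev, G\"otze and
Tikhomirov about the weakest conditions for their limit theorem. We also show
that the Lindeberg condition is necessary for the circular law.
\end{abstract}

\section{Introduction}

Consider the $N\times N$ matrix $\Xb$ with entries $X_{ij}=N^{-1/2}x_{ij}$. The
complex random variables $x_{ij}$ are independent, their laws may depend on
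$i,j,N$, and
\begin{equation}\label{cond_mom}
\E x_{ij}=0,\qquad \E|x_{ij}|^2=1 .
\end{equation}
The Lindeberg condition for this array is
\begin{equation}\label{lind}
L_N(\alpha)=N^{-2}\sum_{i,j=1}^N\E|x_{ij}|^2\,\I\{|x_{ij}|>\alpha\sqrt N\}\to0
\quad\text{as }N\to\infty,\text{ for every }\alpha>0 .
\end{equation}
Let $s_1(A)\ge s_2(A)\ge\dots$ denote the singular values of a matrix $A$, and let
$\zeta_1,\dots,\zeta_N$ be the eigenvalues of $\Xb$, with
$|\zeta_1|\ge\dots\ge|\zeta_N|$. For $m\in\{1,2,\dots\}$ put
\[
F_N^{(m)}(x)=N^{-1}\sum_{j=1}^N\I\{s_j(\Xb^m)^2\le x\}.
\]
The Fuss--Catalan distribution function $G^{(m)}$ is determined by its moments
\[
M_p^{(m)}=\int x^p\,dG^{(m)}(x)=\frac1{mp+1}\binom{mp+p}{p}.
\]

\begin{thm}\label{main_thm}
Under \eqref{cond_mom} the following statements are equivalent.
\begin{itemize}
\item[\rm(a)] The Lindeberg condition \eqref{lind} holds.
\item[\rm(b)] $\sup_{m\ge1}\sup_x|F_N^{(m)}(x)-G^{(m)}(x)|\to0$ in probability.
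\item[\rm(c)] $\sup_x|\E F_N^{(m_N)}(x)-G^{(m_N)}(x)|\to0$ for at least one
sequence of positive integers $m_N$.
\item[\rm(d)] The measure $N^{-1}\sum_j\delta_{\zeta_j}$ converges weakly in
probability to the uniform distribution on the unit disc.
\end{itemize}
\end{thm}

\begin{cor}\label{cor_two}
Assume \eqref{cond_mom}. For any fixed $m$, the convergence
$\E F_N^{(m)}(x)\to G^{(m)}(x)$ for all $x$ is equivalent to \eqref{lind}. If
\eqref{lind} holds and $m_N\to\infty$ at any rate, then the empirical distribution
of the numbers $s_j(\Xb^{m_N})^{1/m_N}$ converges weakly in probability to the law
with density $2r$ on $[0,1]$.
\end{cor}

\begin{cor}\label{cor_iid}
If $x_{ij}$, $i,j\ge1$, are independent copies of a random variable with mean $0$
and variance $1$, then the convergence in {\rm(b)} is almost sure.
\end{cor}

Alexeev, G\"otze and Tikhomirov 2010 \cite{AGT,AGT2} proved that
$\E F_N^{(m)}\to G^{(m)}$ for fixed $m$, assuming bounded fourth moments and a
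Lindeberg condition for fourth moments. In \cite{AGT} they asked for the weakest
sufficient conditions when $m>1$. G\"otze, K\"osters and Tikhomirov 2015
\cite[Theorem 8.7]{GKT} obtained the limit under \eqref{lind}, again for fixed $m$.
Necessary and sufficient conditions have been studied for $m=1$ (see Yaskov 2016
\cite{Yas} and the references there) and for the semicircle law (see Chin 2021
\cite{Chin}). To our knowledge, the uniformity in $m$ in (b), the necessity of
\eqref{lind} for $m>1$, and the implication (d)$\Rightarrow$(a) are new.

The law with density $2r$ is the triangle law of Newman 1986 \cite{New}. For
products of $m$ \emph{independent} Gaussian matrices, Hanin and Paouris 2021
\cite{HP} established it with $m$ and $N$ growing together. For powers of one matrix the
two iterated limits are known. Yamamoto 1967 \cite{Yam} showed that
$s_j(\Xb^m)^{1/m}\to|\zeta_j|$ as $m\to\infty$ with $N$ fixed, and Haagerup and
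Schultz 2009 \cite{HS} proved the analogue for operators in a $\mathrm{II}_1$
factor. Seleznova and D\"ornemann 2026 \cite{SD} consider growing powers of Ginibre
matrices and find a transition in the expected amplification at $m\asymp\sqrt N$.
By (b), no such transition occurs for $F_N^{(m)}$.

In view of Yamamoto's theorem, (b) contains the radial part of the circular law
(d). Following Girko 1984 \cite{Gir} and Bai 1997 \cite{Bai}, Tao and Vu 2010
\cite{TV} proved (d) for identically distributed entries. Sparse matrices were
treated by Rudelson and Tikhomirov 2019 \cite{RT} and by Sah, Sahasrabudhe and
Sawhney 2023 \cite{SSS}. Han and Song 2026 \cite{HanSong} treat general variance
profiles for entry laws without atoms that satisfy a Dini condition. The
implication (a)$\Rightarrow$(d) is stated in a preprint of Bai and Hu 2024
\cite{BH}, and we claim no priority for that statement. We do not use \cite{BH};
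an independent proof is given below. Our argument gives no rate of convergence,
and for general triangular arrays it gives (b) in probability only.

To prove (a)$\Rightarrow$(b) we use the inequalities of Weyl and Horn. They place
the singular values of a high power of $\Xb$ between the eigenvalues of $\Xb$ and
the singular values of a fixed power. The same inequalities show that (c) or (d)
forces a regularized determinant of $\Xb\Xb^*$ to be as large as its expectation on
the exponential scale. We show that this is impossible unless \eqref{lind} holds.
The longest part of the proof is the following proposition, which yields (d).

\begin{prop}\label{pr_small}
Assume \eqref{cond_mom} and \eqref{lind}. Let $z$ be independent of $\Xb$ and
uniformly distributed in the disc $\{|z|\le2\}$. Put
$\Lambda_N(\tau)=N^{-1}\sum_j\log^+\bigl(\tau/s_j(\Xb-z)\bigr)$. Then for every
$\eps>0$
\[
\lim_{\tau\downarrow0}\ \limsup_{N\to\infty}\ \P(\Lambda_N(\tau)>\eps)=0 .
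\]
\end{prop}

Condition \eqref{lind} says nothing about $o(N)$ of the rows and columns, so we do
not try to bound $s_N(\Xb-z)$ from below. In Section \ref{sec_set} we construct a
small random set of indices $S$, \emph{the same for all $z$}, which carries all
almost sparse approximate eigenvectors of $\Xb$. In Section \ref{sec_count} we bound
the number of small singular values of $\Xb-z$ in terms of those of its principal
submatrix on $S$. The determinant of this submatrix is a monic polynomial in $z$ of
degree $|S|$, and so its logarithm is at least $-O(|S|)$ on average over $z$. The
division into sparse and spread vectors, and the argument which isolates one row,
go back to Rudelson and Vershynin 2008 \cite{RV}. The idea of working with the
spread of near-kernel vectors, without a separate bound on the least singular
value, is taken from \cite{SSS}.

\section{The proof of the main result}

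\subsection{Notation and the limit distributions}

For a matrix $A$ we write $\|A\|$ for the operator norm, $\|A\|_2$ for the
Hilbert--Schmidt norm and $A_i$ for the $i$-th row. The submatrix with rows in $S$
and columns in $T$ is $A_{S,T}$, and $A_S=A_{S,S}$. The letter $C$ denotes absolute
constants. For square matrices put $n_A(\eta)=\#\{j:s_j(A)\le\eta\}$. Recall that
\begin{equation}\label{rank}
|n_A(\eta)-n_B(\eta)|\le\rank(A-B).
\end{equation}
We also use the bounded difference inequalities (see \cite{BLM}). If a function $f$
of $N$ independent rows changes by at most $b$ when one row is changed, then
$\operatorname{Var}f\le Nb^2$ and $\P(|f-\E f|>t)\le2\exp(-2t^2/(Nb^2))$.

The distribution $G^{(m)}$ is supported on $[0,m^{-m}(m+1)^{m+1}]$, and the series
$\mathcal M(x)=\sum_{p\ge0}M_p^{(m)}x^p$ satisfies
$\mathcal M=1+x\mathcal M^{m+1}$ (see \cite{AGT}). For $y\ge0$ put
\[
H^{(m)}(y)=G^{(m)}(y^m),\qquad H^{(\infty)}(y)=\min(y,1).
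\]
All these distributions are supported in $[0,4]$. The following facts are well
known, and we include the short proof.

\begin{lem}\label{lem_limit}
For $1\le m\le\infty$ the function $H^{(m)}$ is continuous and
$\int\log y\,dH^{(m)}(y)=-1$. Moreover, $H^{(m)}\to H^{(\infty)}$ uniformly as
$m\to\infty$.
\end{lem}

\begin{proof}
Let $m<\infty$ and $w(t)=\int t(t+x)^{-1}dG^{(m)}(x)$. This function is analytic
outside $(-\infty,0]$ and equals $\mathcal M(-1/t)$ for large $|t|$. Hence
\begin{equation}\label{w}
w^{m+1}=t(1-w).
\end{equation}
It follows that $w$ is bounded on bounded sets, which excludes atoms in
$(0,\infty)$, and that $w(0+)=0$, which excludes an atom at $0$. For $t>0$ we have
\[
\int\log(t+x)\,dG^{(m)}(x)=-\log(1-w)-m(1-w).
\]
Indeed, by \eqref{w} both sides have derivative $w/t$, and both equal
$\log t+o(1)$ as $t\to\infty$. Letting $t\downarrow0$ gives
$\int\log x\,dG^{(m)}(x)=-m$.

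Now take $t=y^m$ with $y>0$. Then $w=\int(1+(u/y)^m)^{-1}dH^{(m)}(u)\in(0,1)$, and
\eqref{w} becomes $(w/y)^m=(1-w)/w$. Thus $w\to\min(y,1)$ as $m\to\infty$. The
integrand tends to $\I\{u<y\}$ uniformly outside any neighbourhood of $y$. Therefore
$H^{(m)}\to H^{(\infty)}$ weakly, and hence uniformly.
\end{proof}

\subsection{Truncation and moments}\label{sec_trunc}

Under \eqref{lind} we fix a sequence $\alpha_N\to0$ such that
$L_N(\alpha_N)/\alpha_N^2\to0$. The next lemma is standard (compare
\cite{AGT,GKT}). We prove it in the generality in which it is needed.

\begin{lem}\label{lem_fixed}
Assume \eqref{lind}. Then $N^{-1}\|\Xb\|_2^2\to1$ in probability. For fixed $m$,
$F_N^{(m)}\to G^{(m)}$ uniformly, almost surely. For fixed $z\in\mathbb C$, the
empirical distribution of the singular values of $\Xb-z$ converges weakly, almost
surely, to a compactly supported law $\nu_z$ which depends only on $z$.
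\end{lem}

\begin{proof}
Put $\widetilde X_{ij}=X_{ij}\I\{|X_{ij}|\le\alpha_N\}$ and
$Y=\widetilde\Xb-\E\widetilde\Xb$. The first assertion follows from
$\E(\|\Xb\|_2^2-\|\widetilde\Xb\|_2^2)=NL_N(\alpha_N)$ and
$\operatorname{Var}\|\widetilde\Xb\|_2^2\le N\alpha_N^2$. Next,
$\sum_{i,j}\P(|X_{ij}|>\alpha_N)\le NL_N(\alpha_N)/\alpha_N^2=o(N)$ and
$|\E\widetilde X_{ij}|^2\le N^{-1}\P(|X_{ij}|>\alpha_N)$. Hence
\begin{equation}\label{tr}
\E\rank(\Xb-\widetilde\Xb)=o(N),\qquad\|\E\widetilde\Xb\|_2\to0 .
\end{equation}
The entries of $Y$ are centered and bounded by $2\alpha_N$. The numbers
$\sigma_{ij}=N\E|Y_{ij}|^2$ lie in $[0,1]$, and $N^{-2}\sum\sigma_{ij}\to1$.

Let $W$ be a word of length $n$ in $Y$ and $Y^*$. Expand $N^{-1}\E\Tr W$ as a sum
over closed paths of indices, and group the paths according to which indices
coincide. Consider a class of paths with $v$ distinct indices and $e$ distinct
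entries of $Y$. By connectedness, $v\le e+1$. If some entry occurs only once, the
class contributes $0$. Otherwise it contributes at most
$N^{v-1-e}(2\alpha_N)^{n-2e}$ in absolute value. So only the classes with
$v=e+1=n/2+1$ survive in the limit. In such a class the path traverses each edge
of a tree once in each direction, and each entry occurs once as $Y_{ij}$ and once
as $\overline{Y_{ij}}$. The contribution is $N^{-v}\sum\prod\sigma_{ij}$, which
tends to $1$.

Thus $N^{-1}\E\Tr W$ tends to the number of these classes, which is at most $2^n$
and does not depend on the laws of the entries. For $W=(Y^mY^{*m})^p$ this number
is $M_p^{(m)}$, by \cite[Section 2.4]{AGT}. By the method of moments, the expected
distribution of the squared singular values of $Y^m$ converges to $G^{(m)}$, and
that of the singular values of $Y-z$ converges to a compactly supported law
$\nu_z$.

Since $\|Y\|^{2m}\le\Tr(YY^*)^m$, the sequence $N^{-1/(2m)}\|Y\|$ is bounded in
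probability. Therefore
\[
N^{-1/2}\|\widetilde\Xb^m-Y^m\|_2\le
mN^{-1/2}\|\E\widetilde\Xb\|_2\,(\|Y\|+\|\E\widetilde\Xb\|)^{m-1}\to0
\]
in probability. The inequality $\sum_j(s_j(A)-s_j(B))^2\le\|A-B\|_2^2$ now allows us
to replace $Y$ by $\widetilde\Xb$. By \eqref{rank}, \eqref{tr} and
$\rank(A^m-B^m)\le m\rank(A-B)$ we may replace $\widetilde\Xb$ by $\Xb$. Finally, a
change of one row changes $n_{\Xb^m}(\eta)$ by at most $m$ and $n_{\Xb-z}(\eta)$ by
at most $1$. The bounded difference inequality and the Borel--Cantelli lemma give
almost sure convergence. The convergence of $F_N^{(m)}$ is uniform because
$G^{(m)}$ is continuous.
\end{proof}

We shall use one known fact about $\nu_z$. For almost all $z$,
\begin{equation}\label{potential}
\int\log s\,d\nu_z(s)=U(z):=\frac1\pi\int_{|\zeta|\le1}\log|z-\zeta|\,d^2\zeta .
\end{equation}
See \cite{Bai} or \cite[Section 4]{BC}. Equivalently, the Brown measure of a
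circular element is uniform on the unit disc \cite{HL}.

\subsection{Comparison of different powers}

Put $y_j^{(m)}=s_j(\Xb^m)^{2/m}$ and $y_j^{(\infty)}=|\zeta_j|^2$. Let $H_N^{(m)}$ be
the empirical distribution function of $y_1^{(m)},\dots,y_N^{(m)}$, so that
$H_N^{(m)}(y)=F_N^{(m)}(y^m)$ for finite $m$ and $y\ge0$. Write
$I_m(f)=\int f\,dH_N^{(m)}$.

For every $n\le N$ the inequalities of Weyl and Horn \cite[Section 3.3]{HJ} state
that
\[
\prod_{j\le n}|\zeta_j|^m\le\prod_{j\le n}s_j(\Xb^m),\qquad
\prod_{j\le n}s_j(AB)\le\prod_{j\le n}s_j(A)s_j(B).
\]
If $r$ is the remainder of $m$ on division by $l$, we obtain
\[
\prod_{j\le n}y_j^{(\infty)}\le\prod_{j\le n}y_j^{(m)}\le
\prod_{j\le n}\bigl(y_j^{(l)}\bigr)^{1-r/m}\bigl(y_j^{(1)}\bigr)^{r/m}.
\]
Let $f$ be continuous and nondecreasing on $[0,\infty)$, with $f(e^u)$ convex in
$u$. Such inequalities between partial products of nonincreasing sequences imply
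the same inequalities between the sums of the values of $f$ \cite[Section 3.3]{HJ}.
Using convexity once more, we get
\begin{equation}\label{major}
I_\infty(f)\le I_m(f)\le\Bigl(1-\frac rm\Bigr)I_l(f)+\frac rm\,I_1(f).
\end{equation}
In particular, $I_m(f)\le I_1(f)$ for $1\le m\le\infty$.

\begin{lem}\label{lem_unif}
Consider a deterministic sequence of matrices $\Xb$ with $\|\Xb\|_2^2=O(N)$. If
$H_N^{(m)}\to H^{(m)}$ weakly for each $m\in\{1,2,\dots,\infty\}$, then
$\sup_m\sup_x|F_N^{(m)}(x)-G^{(m)}(x)|\to0$.
\end{lem}

\begin{proof}
For fixed $m$ the convergence is uniform, since $H^{(m)}$ is continuous. By passing
to subsequences and using Lemma \ref{lem_limit}, it suffices to show that
$H_N^{(m_N)}\to H^{(\infty)}$ weakly whenever $m_N\to\infty$.

Let $f_t(y)=\log^+(y/t)$, where $t>0$. By \eqref{major} we have
$\int y\,dH_N^{(m)}\le N^{-1}\|\Xb\|_2^2=O(1)$. So $f_t$ is uniformly integrable, and
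$I_m(f_t)\to\int f_t\,dH^{(m)}$ for each fixed $m\le\infty$. Also by \eqref{major},
\[
I_\infty(f_t)\le I_{m_N}(f_t)\le I_l(f_t)+\frac l{m_N}I_1(f_t).
\]
Let $N\to\infty$ and then $l\to\infty$. Lemma \ref{lem_limit} gives
$I_{m_N}(f_t)\to\int f_t\,dH^{(\infty)}$. Now
$\int f_t\,dH=\int_t^\infty(1-H(y))\,dy/y$ for any distribution function $H$. Hence
$\int_t^{t'}H_N^{(m_N)}(y)\,dy/y\to\int_t^{t'}H^{(\infty)}(y)\,dy/y$ for all
$0<t<t'$. Since the functions $H_N^{(m_N)}$ are monotone and $H^{(\infty)}$ is
continuous, the assertion follows.
\end{proof}

\subsection{Necessity of the Lindeberg condition}

In this section we assume only \eqref{cond_mom}.

\begin{lem}\label{lem_det}
Let $\Delta_N=N^{-1}\sum_i\E(\|\Xb_i\|-1)^2$. For $\eps,\delta\in(0,1)$,
\[
N^{-1}\E\log\det(\Xb\Xb^*+\eps^2)\le
-1+4\sqrt\eps-\delta\log(1-\delta)-\delta\Delta_N+o(1).
\]
\end{lem}

\begin{proof}
For $T\subset\{1,\dots,N\}$ let $D_T$ be the Gram determinant of the rows $\Xb_i$,
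$i\in T$, with $D_\emptyset=1$. Then
$\det(\Xb\Xb^*+\eps^2)=\sum_T\eps^{2(N-|T|)}D_T$. Adding a row to $T$ multiplies
$D_T$ by the squared distance from this row to the span of the others. By
\eqref{cond_mom}, the expected squared distance from a row to a fixed subspace of
dimension $j$ is $1-j/N$.

Put $\pi_b=\prod_{j=0}^{b-1}(1-j/N)$ and fix a set $J$ of $n=\lfloor\delta N\rfloor$
indices. It follows that
\[
\E(D_T\mid\Xb_i,\ i\in J)=D_{T\cap J}\,\pi_{|T|}/\pi_{|T\cap J|}.
\]
Here $D_{T\cap J}\le\prod_{i\in T\cap J}\|\Xb_i\|^2$ by Hadamard's inequality, and
$\pi_{|T\cap J|}\ge(1-\delta)^n$. Also
\[
\pi_b=\pi_N\frac{N^{N-b}}{(N-b)!}\le\pi_N\,e^{\eps N}\eps^{-(N-b)} .
\]
Summation over $T$ gives
\[
\E\bigl(\det(\Xb\Xb^*+\eps^2)\mid\Xb_i,\ i\in J\bigr)\le
\pi_N\,e^{\eps N}(1+\eps)^{N-n}(1-\delta)^{-n}\prod_{i\in J}(\|\Xb_i\|^2+\eps).
\]
Since $\log(y^2+\eps)\le2(y-1)+2\sqrt\eps$ for $y\ge0$, and $\E\|\Xb_i\|^2=1$, we have
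\[
\E\log(\|\Xb_i\|^2+\eps)\le2\sqrt\eps-\E(\|\Xb_i\|-1)^2 .
\]
Apply Jensen's inequality conditionally on the rows in $J$, and average over all
sets $J$. It remains to note that $N^{-1}\log\pi_N\to-1$ and $0\le\Delta_N\le2$.
\end{proof}

\begin{lem}\label{lem_nec}
Each of the statements {\rm(c)} and {\rm(d)} implies \eqref{lind}.
\end{lem}

\begin{proof}
In case (d) put $m_N=\infty$. In both cases
$\sup_y|\E H_N^{(m_N)}(y)-H^{(m_N)}(y)|\to0$. Let $f(y)=\log(y+\eps^2)$ and
$g(y)=f(\min(y,4))$. The function $g$ has bounded variation. By \eqref{major} and
Lemma \ref{lem_limit},
\[
N^{-1}\E\log\det(\Xb\Xb^*+\eps^2)=\E I_1(f)\ge\E I_{m_N}(g)
=\int g\,dH^{(m_N)}+o(1)\ge-1+o(1).
\]
Lemma \ref{lem_det} yields
$\delta\limsup\Delta_N\le4\sqrt\eps-\delta\log(1-\delta)$. Letting $\eps\to0$ and
then $\delta\to0$, we get $\Delta_N\to0$. Consequently
$N^{-1}\sum_i\E e^{-\|\Xb_i\|^2}\to e^{-1}$.

The last step is a version of Raikov's classical theorem on sums of squares. Let
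$h(y)=e^{-y}-1+y\ge0$. Then $\E e^{-|X_{ij}|^2}=1-\beta_{ij}$, where
$\beta_{ij}=N^{-1}-\E h(|X_{ij}|^2)\in[0,1/N]$. We use independence, the bound
$1-\beta\ge e^{-\beta-\beta^2}$ for $0\le\beta\le1/2$, and Jensen's inequality for the
average over $i$. For $N\ge2$ this gives
\[
N^{-1}\sum_i\E e^{-\|\Xb_i\|^2}\ge
\exp\Bigl(-1-N^{-1}+N^{-1}\sum_{i,j}\E h(|X_{ij}|^2)\Bigr).
\]
Hence $N^{-1}\sum_{i,j}\E h(|X_{ij}|^2)\to0$. As $h(y)/y$ is increasing, this sum is
at least $\alpha^{-2}h(\alpha^2)L_N(\alpha)$.
\end{proof}

\subsection{Small ball estimates}

In Sections 2.5--2.7 we assume \eqref{lind}. We fix $\gamma>0$, smaller than a
suitable absolute constant, and put $k=\lceil\gamma N\rceil$. We assume that $N$ is
large in terms of $\gamma$ and the sequence $L_N$. The letter $K$ denotes constants
which depend only on $\gamma$.

For $v\in\mathbb C^N$ let $[v]_r$ be the $r$-th largest of the numbers $|v_i|$. Thus
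$[v]_r\le t$ if and only if fewer than $r$ of them exceed $t$. Consequently
\begin{equation}\label{order}
[v+w]_{r+s}\le[v]_r+[w]_s .
\end{equation}
Call an index $i$ \emph{regular} if
$\sum_j\E|X_{ij}|^2\I\{|X_{ij}|>\alpha_N\}\le\gamma/8$. At most
$8NL_N(\alpha_N)/\gamma=o(N)$ indices are not regular. By Markov's inequality we
have the following statement.
\begin{equation}\label{markov}
\parbox{0.84\textwidth}{If $\P(B_i)\le\gamma^2$ for all regular $i$, then with
probability at least $1-2\gamma$ fewer than $k$ of the events $B_1,\dots,B_N$
occur.}
\end{equation}

\begin{lem}\label{lem_ball}
Let $i$ be regular. Let $v_1,\dots,v_N,w$ be fixed vectors in $\mathbb C^n$, and put
$a_j=\|v_j\|$. Then
\[
\P\Bigl(\Bigl\|\sum_jX_{ij}v_j-w\Bigr\|<\gamma^3[a]_k\Bigr)\le\gamma^2 .
\]
\end{lem}

\begin{proof}
We follow the method of Esseen 1968 \cite{Ess}. We may assume that
$\gamma^3[a]_k=1$. Let $X_{ij}'$ be an independent copy of $X_{ij}$. Put
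$\chi_j=X_{ij}-X_{ij}'$ and $\xi_j=\chi_jv_j$. We have $\E|\chi_j|^2=2/N$ and
\[
\E|\chi_j|^2\I\{|\chi_j|>2\alpha_N\}\le8\,\E|X_{ij}|^2\I\{|X_{ij}|>\alpha_N\}.
\]
Since $2\alpha_N\le\gamma^3$ and $a_j\ge\gamma^{-3}$ for at least $k$ indices $j$, we get
\[
\Sigma:=\sum_j\E\min(\|\xi_j\|^2,1)\ge\gamma^{-6}(2\gamma-\gamma)=\gamma^{-5}.
\]
Regard $\mathbb C^n$ as a real Euclidean space, and let $g$ be an independent
standard Gaussian vector in it. Put $Z=\sum_jX_{ij}v_j-w$. Every characteristic
function $\phi$ satisfies $|\phi|\le\exp(-(1-|\phi|^2)/2)$. Therefore
\[
e^{-1/2}\P(\|Z\|<1)\le\E e^{-\|Z\|^2/2}=\E e^{\mathrm i\langle Z,g\rangle}
\le\mathbf E_g\exp\Bigl(-\frac12\sum_j\mathbf E_\xi(1-\cos\langle\xi_j,g\rangle)\Bigr).
\]
Apply Jensen's inequality with the probability measure
$\Sigma^{-1}\min(\|y\|^2,1)\sum_j\P(\xi_j\in dy)$. The right hand side is then at
most
\[
\sup_{s>0}\int_{\mathbb R}\exp\Bigl(-\frac{\Sigma\,(1-\cos st)}{2\min(s^2,1)}\Bigr)
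\varphi(t)\,dt ,
\]
where $\varphi$ is the standard normal density. Divide the line into intervals of
length $2\pi/s$ with centers $t_l=2\pi l/s$. On the $l$-th interval
$1-\cos st\ge2s^2(t-t_l)^2/\pi^2$. So the integral of the exponential factor over
this interval is at most $C\Sigma^{-1/2}/\max(s,1)$. The sum of the maxima of
$\varphi$ over the intervals is at most $C\max(s,1)$. Hence
$\P(\|Z\|<1)\le C\Sigma^{-1/2}\le C\gamma^{5/2}\le\gamma^2$.
\end{proof}

\begin{lem}\label{lem_gap}
With probability at least $1-C\sqrt{\gamma\log(1/\gamma)}$,
\begin{equation}\label{gap}
[v]_k\le12\gamma^{-4}\bigl([v]_{8k}+[\Xb v]_{8k}\bigr)
\quad\text{for all }v\in\mathbb C^N .
\end{equation}
\end{lem}

\begin{proof}
We use two standard facts \cite{BLM}, in which the $\epsilon_i$ are independent
random signs. For independent processes $\xi_i(t)$,
\[
\E\sup_t\sum_i(\xi_i(t)-\E\xi_i(t))\le2\,\E\sup_t\sum_i\epsilon_i\xi_i(t).
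\]
For a finite set $T\subset\mathbb R^n$,
$\E\max_{t\in T}\sum_i\epsilon_it_i\le\sqrt{2\log|T|}\,\max_{t\in T}\|t\|$.

We first treat sparse vectors by the small ball method of Koltchinskii and
Mendelson 2015 \cite{KM}. Let $\mathcal V$ be the set of vectors $v$ with at most
$8k$ nonzero coordinates and with $\gamma^3[v]_k>2$. Put
\[
\xi_i(v)=\I\{|\re(\Xb v)_i|<1,\ |\im(\Xb v)_i|<1\}.
\]
The inequalities are strict, so the supremum of $\sum_i\xi_i(v)$ over $\mathcal V$
may be taken over rational points. By Lemma \ref{lem_ball},
$\sum_i\E\xi_i(v)\le2\gamma^2N$ for every $v\in\mathcal V$.

Fix $\Xb$ and a set of $8k$ coordinates which contains the support of $v$. Then
the vector $(\xi_i(v))_{i\le N}$ is determined by the signs of $4N$ affine functions
on $\mathbb R^{16k}$. An arrangement of $n\ge d$ hyperplanes in $\mathbb R^d$ has at
most $\sum_{j\le d}2^j\binom nj\le(2en/d)^d$ faces of all dimensions. Taking into
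account the $\binom N{8k}$ choices of coordinates, we see that $(\xi_i(v))_{i\le N}$
takes at most $\exp(Ck\log(N/k))$ values as $v$ runs over $\mathcal V$. The two facts
above give
\[
\E\sup_{v\in\mathcal V}\sum_i\xi_i(v)\le CN\sqrt{\gamma\log(1/\gamma)} .
\]
Thus the supremum is at most $N/2$ with probability at least
$1-C\sqrt{\gamma\log(1/\gamma)}$. By homogeneity, on this event every $v$ with at
most $8k$ nonzero coordinates satisfies
\begin{equation}\label{sparse}
\#\{i:|(\Xb v)_i|\ge\gamma^3[v]_k/3\}\ge N/2 .
\end{equation}

Next let $R$ be $\re\Xb$ or $\im\Xb$. The same two facts, applied to the $N^2$
entries of $R$, give
\[
\E\max_{\sigma,\sigma'\in\{\pm1\}^N}\sum_{i,j}R_{ij}\sigma_i\sigma_j'
\le2\sqrt{2\log4^N}\ \E\|R\|_2\le CN .
\]
Hence $\E\sup_{\|y\|_\infty\le1}\sum_i|(\Xb y)_i|\le CN$. With probability at least
$1-C\gamma$ this supremum is at most $N/\gamma$, and then
\begin{equation}\label{tail}
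\#\{i:|(\Xb y)_i|>4\gamma^{-1}\|y\|_\infty\}\le N/4\quad\text{for all }y .
\end{equation}

Write an arbitrary vector as $v=v'+y$, where $v'$ retains the $8k$ coordinates of
largest modulus. Then $[v']_k=[v]_k$ and $\|y\|_\infty\le[v]_{8k}$. By
\eqref{sparse} and \eqref{tail}, at least $N/4\ge8k$ coordinates of $\Xb v$ have
modulus at least $\gamma^3[v]_k/3-4\gamma^{-1}[v]_{8k}$. This proves \eqref{gap}.
\end{proof}

The transposed matrix $\Xb^{\mathsf T}$ also satisfies \eqref{cond_mom} and
\eqref{lind}. Let $\Omega$ be the event that $\|\Xb\|_2^2\le2N$ and that \eqref{gap}
holds for both $\Xb$ and $\Xb^{\mathsf T}$. By Lemmas \ref{lem_fixed} and
\ref{lem_gap},
\[
\P(\Omega)\ge1-\omega,\qquad\text{where }
\omega=C\sqrt{\gamma\log(1/\gamma)}\in[2\gamma,1/8].
\]

\subsection{Construction of the exceptional set}\label{sec_set}

The arguments of this section are deterministic. For a matrix $V$ with $N$ rows,
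let $a(V)$ be the vector with coordinates $a_i(V)=\|V_i\|$.

\begin{prop}\label{pr_set}
There is a constant $\theta=\theta(\gamma)\ge1$ with the following property. On
$\Omega$ one can choose a set $S$ of $4k$ indices, depending measurably on $\Xb$, such
that
\begin{equation}\label{core}
\#\Bigl\{i\notin S:\ a_i(V)>\rho\,\bigl([a(V)]_k+N^{-1/2}\|AV\|_2\bigr)\Bigr\}
<N\rho^{-1/\theta}
\end{equation}
for all $|z|\le2$, both matrices $A=\Xb-z$ and $A=\Xb^{\mathsf T}-z$, all matrices
$V$ with $N$ rows, and all $\rho\ge1$.
\end{prop}

To treat all values of $z$ at once, we consider \emph{pairs} $\Pi=(V,Z)$. Here $V$ is
an $N\times n$ matrix, $n$ is arbitrary, and $Z$ is a diagonal $n\times n$ matrix
with $\|Z\|\le2$. Define
\[
e(\Pi)=N^{-1/2}\|\Xb V-VZ\|_2,\qquad q(\Pi)=[a(V)]_{2k}+e(\Pi).
\]
Both quantities are homogeneous in $V$. The sum $\Pi\oplus\Pi'$ is formed by placing
$V$ and $V'$ side by side and taking the direct sum of $Z$ and $Z'$. The value of $q$
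on a sum of several pairs does not depend on their order.

\begin{lem}\label{lem_quasi}
There is $\kappa=\kappa(\gamma)\ge2$ such that on $\Omega$, for all pairs,
\begin{equation}\label{quasi}
q(\Pi\oplus\Pi')\le\kappa\max(q(\Pi),q(\Pi')).
\end{equation}
\end{lem}

\begin{proof}
Consider any pair $(V,Z)$, and write $a=a(V)$, $b=a(\Xb V)$ and $e=e(V,Z)$. Let
$v=Vg$, where $g$ is a standard complex Gaussian vector. Then $v_i$ and $(\Xb v)_i$
are complex Gaussian variables with variances $a_i^2$ and $b_i^2$. Put
$M=(8/\gamma)^{1/2}$. We have $\P(|v_i|<a_i/4)\le1/16$, and the events
$|v_i|>Ma_i$ and $|(\Xb v)_i|>Mb_i$ each have probability at most $\gamma/8$.

We apply Markov's inequality to the number of such events, in the first case among
the $2k$ indices with the largest $a_i$. Each of the inequalities
\[
[v]_k\ge[a]_{2k}/4,\qquad[v]_{8k}\le M[a]_{4k},\qquad[\Xb v]_{8k}\le M[b]_{5k}
\]
then holds with probability at least $7/8$. So all three hold for some $g$, and
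\eqref{gap} gives $[a]_{2k}\le K([a]_{4k}+[b]_{5k})$.

Next, $b_i\le2a_i+\|(\Xb V-VZ)_i\|$. The $k$-th largest row norm of $\Xb V-VZ$ is at
most $\gamma^{-1/2}e$. By \eqref{order}, $[b]_{5k}\le2[a]_{4k}+\gamma^{-1/2}e$. Hence
every pair satisfies
\[
q\le K([a]_{4k}+e).
\]
For the sum $\Pi\oplus\Pi'$ we have $e\le e(\Pi)+e(\Pi')$, and
$[a]_{4k}\le[a(V)]_{2k}+[a(V')]_{2k}$ by \eqref{order}. This gives \eqref{quasi}.
\end{proof}

The next lemma is the merging argument from the proof of the Aoki--Rolewicz theorem
on quasi-norms (see \cite{KPR}).

\begin{lem}\label{lem_merge}
Let $d_1,\dots,d_n$ be nonnegative integers with $\sum_l2^{-d_l}\le1$. On $\Omega$, if
$q(\Pi_l)\le\kappa^{-d_l}$ for all $l$, then $q(\Pi_1\oplus\dots\oplus\Pi_n)\le1$.
\end{lem}

\begin{proof}
By adding pairs with $V=0$ we may assume that $\sum_l2^{-d_l}=1$. If $n>1$, the
largest value $d$ among the $d_l$ is positive and occurs at least twice. Replace two
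of the corresponding pairs by their sum, and assign to it the value $d-1$. By
\eqref{quasi} the hypotheses are preserved, and we conclude by induction on $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr_set}]
We first find a set $S'$ with $|S'|<2k$ such that
\begin{equation}\label{core2}
\#\{i\notin S':a_i(V)>\kappa^dq(\Pi)\}\le2^{2-d}k
\end{equation}
for all pairs $\Pi=(V,Z)$ and all integers $d\ge0$. Start with $S'=\emptyset$. If
\eqref{core2} fails for some $\Pi_l$ and $d_l$, add to $S'$ all indices counted on the
left hand side, and repeat. Fewer than $2k$ row norms exceed $q(\Pi_l)$, so $d_l\ge1$.
After rescaling $\Pi_l$ we may assume that $q(\Pi_l)\le\kappa^{-d_l}$ and that its
rows with the added indices have norm greater than $1$.

Suppose that $|S'|$ reaches $2k$ for the first time at step $n$. Then
$\sum_{l<n}2^{2-d_l}k<2k$ and $2^{-d_n}\le1/2$, so $\sum_{l\le n}2^{-d_l}\le1$. By
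Lemma \ref{lem_merge}, $q(\Pi_1\oplus\dots\oplus\Pi_n)\le1$. On the other hand, this
sum has at least $2k$ rows of norm greater than $1$, so its value of $q$ exceeds $1$.
This is a contradiction. Since each step adds at least one index, the process stops
with $|S'|<2k$, and \eqref{core2} holds.

Construct $S''$ in the same way for $\Xb^{\mathsf T}$, and take a set
$S\supset S'\cup S''$ with $|S|=4k$. Put $\theta=\log_2\kappa$. Apply \eqref{core2} with
$Z=zI$ and $d=\lfloor\log_\kappa\rho\rfloor$. Since $[a]_{2k}\le[a]_k$ and
$2^{2-d}k\le8k\rho^{-1/\theta}<N\rho^{-1/\theta}$, we obtain \eqref{core}. For a given
$S$, the matrices $\Xb$ for which all the inequalities \eqref{core} hold form a closed
set. So the first admissible $S$ in a fixed ordering is a measurable choice.
\end{proof}

\subsection{Counting the small singular values}\label{sec_count}

In the next two lemmas $z$ is fixed, $|z|\le2$, and $A=\Xb-z$. The constants and
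the lower bound on $N$ do not depend on $z$ or $\eta$.

\begin{lem}\label{lem_mid}
Let $0<\eta\le2^{-32}$ and $c=1/(8\theta)$. With probability at least $3/4$, the event
$\Omega$ occurs and
\[
n_A(\eta)\le n_{A_S}(4\eta^{1/16})+KN\eta^c .
\]
\end{lem}

\begin{proof}
Let $p$ and $p'$ be the diagonals of $P=\eta^2(A^*A+\eta^2)^{-1}$ and
$\eta^2(AA^*+\eta^2)^{-1}$. The matrix
$P^{(i)}=\eta^2(A^*A-A_i^*A_i+\eta^2)^{-1}$ is independent of the $i$-th row, and
$P^{(i)}\ge P$. By the Sherman--Morrison formula,
\[
p_i'=1-A_i(A^*A+\eta^2)^{-1}A_i^*=\bigl(1+\eta^{-2}A_iP^{(i)}A_i^*\bigr)^{-1}.
\]
Let $v_j$ be the rows of $(P^{(i)})^{1/2}$. Then $\|v_j\|^2\ge p_j$ and
$A_iP^{(i)}A_i^*=\|\sum_jX_{ij}v_j-zv_i\|^2$. We apply Lemma \ref{lem_ball}
conditionally on the other rows. For regular $i$ it gives
$p_i'[p]_k\le\gamma^{-6}\eta^2$ with probability at least $1-\gamma^2$. By
\eqref{markov}, with probability at least $1-\omega-2\gamma\ge3/4$ the event $\Omega$
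occurs and
\[
[p']_k[p]_k\le\gamma^{-6}\eta^2 .
\]
The rest of the proof is deterministic. Transposing $A$ interchanges $p$ and $p'$,
and it changes neither $n_A$ nor $n_{A_S}$. Since \eqref{core} holds for both $A$ and
$A^{\mathsf T}$, we may assume that $[p]_k\le\gamma^{-3}\eta$.

Let the columns of $V$ be orthonormal right singular vectors of $A$ corresponding to
the $n_A(\eta)$ singular values not exceeding $\eta$. Then $VV^*\le2P$, so
$a_j(V)^2\le2p_j$. Also $\|AV\|_2\le\eta\sqrt N$. Thus
$[a(V)]_k+N^{-1/2}\|AV\|_2\le K\eta^{1/2}$. By \eqref{core} with $\rho=\eta^{-1/4}$, there
is a set $J\subset S^c$ such that
\[
|J|\le N\eta^{1/(4\theta)},\qquad a_j(V)\le K\eta^{1/4}\quad\text{for }j\notin S\cup J .
\]
A matrix $B$ has at most $\|B\|_2^2/t^2$ singular values greater than $t$. We apply
this to the rows of $V$ outside $S\cup J$ with $t=\eta^{1/8}$, and to $A_{S,S^c}$ with
$t=\eta^{-1/16}$. It follows that the range of $V$ has a subspace of codimension at
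most $|J|+KN\eta^{1/4}+2N\eta^{1/8}\le KN\eta^c$ on which
\[
v_J=0,\qquad\|v_{S^c}\|\le\eta^{1/8}\|v\|,\qquad
\|A_{S,S^c}v_{S^c}\|\le\eta^{-1/16}\|v_{S^c}\| .
\]
For $v$ in this subspace, $\|v_S\|\ge\|v\|/2$ and
\[
\|A_Sv_S\|\le\|Av\|+\|A_{S,S^c}v_{S^c}\|\le2\eta^{1/16}\|v\|\le4\eta^{1/16}\|v_S\| .
\]
The map $v\mapsto v_S$ is injective on the subspace, so the minimax principle
completes the proof.
\end{proof}

By Fubini's theorem, for almost every $z$ all principal submatrices of $\Xb-z$ are
invertible almost surely.

\begin{lem}\label{lem_tiny}
Let $z$ have this property, and let $\beta=6\theta+10$. With probability at least
$1-2\omega$, the event $\Omega$ occurs and
\[
n_A(\eta)\le3\,n_{A_S}(\eta^{1/3})\quad\text{for all }0<\eta\le N^{-\beta}.
\]
\end{lem}

\begin{proof}
Let $R=A^{-1}$, and let $e_i$ be the coordinate vectors. The $i$-th column $v$ of the
adjugate matrix of $A$ is independent of the $i$-th row of $A$, and
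$Re_i=v/(A_iv)$. By Lemma \ref{lem_ball}, for regular $i$ we have
$[Re_i]_k\le\gamma^{-3}$ with probability at least $1-\gamma^2$. By \eqref{markov},
with probability at least $1-2\omega$ the event $\Omega$ occurs and this bound fails
for fewer than $k$ indices $i$. We work on this event.

For $\rho=N^\theta$ the set in \eqref{core} is empty. Take $V=Re_i$, where $i$
satisfies the above bound. Since $AV=e_i$, we get $|R_{ji}|\le2\gamma^{-3}N^\theta$ for
all $j\notin S$. Consequently $[R^{\mathsf T}e_j]_k\le2\gamma^{-3}N^\theta$ for every
$j\notin S$. Now apply \eqref{core} to $A^{\mathsf T}$ and $V=R^{\mathsf T}e_j$. We obtain
$|R_{ji}|\le3\gamma^{-3}N^{2\theta}$ for all $i,j\notin S$. So the matrix $Q=R_{S^c}$
satisfies $\|Q\|\le3\gamma^{-3}N^{2\theta+1}$.

With $B=A_S^{-1}$, the block inversion formula reads
\[
R=\begin{pmatrix}B&0\\0&0\end{pmatrix}
+\begin{pmatrix}-BA_{S,S^c}\\ I\end{pmatrix}Q
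\begin{pmatrix}-A_{S^c,S}B&I\end{pmatrix}.
\]
Write $B=B_1+B_2$, where $\|B_1\|\le\eta^{-1/3}$ and
$\rank B_2=n_{A_S}(\eta^{1/3})$. Replacing $B$ by $B_1$ in all three places changes the
right hand side by a matrix of rank at most $3\rank B_2$. The resulting matrix has
norm at most
\[
\eta^{-1/3}+\|Q\|\bigl(1+\sqrt{2N}\,\eta^{-1/3}\bigr)^2
\le N^{2\theta+3}\eta^{-2/3}<\eta^{-1}.
\]
Hence at most $3\rank B_2$ singular values of $R$ are greater than or equal to
$\eta^{-1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr_small}]
Let $\tau\le2^{-32}$, and note that
$\Lambda_N(\tau)=N^{-1}\int_0^\tau n_A(\eta)\,d\eta/\eta$. Put $\Gamma=0$ outside $\Omega$,
and on $\Omega$ put
\[
\Gamma=\frac1N\int_0^1n_{A_S}(s)\frac{ds}s
=\frac1N\Bigl(\sum_j\log^+s_j(A_S)-\log|\det(\Xb_S-z)|\Bigr).
\]
On $\Omega$ we have $\|A_S\|_2^2\le CN$. By concavity of the logarithm,
\[
\sum_j\log^+s_j(A_S)\le2k\log\bigl(1+\|A_S\|_2^2/(4k)\bigr)\le CN\gamma\log(1/\gamma).
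\]
For every $\zeta\in\mathbb C$, the mean of $\log|z-\zeta|$ over the disc $|z|\le2$ is at
least $\log2-1/2>0$. Since $S$ does not depend on $z$, the mean of
$\log|\det(\Xb_S-z)|$ over this disc is positive. Taking the expectation over both
$\Xb$ and $z$, we conclude that
\begin{equation}\label{Gamma}
\E\Gamma\le C\gamma\log(1/\gamma).
\end{equation}

For the moment fix $z$ and $\eta\le\tau$. By \eqref{rank},
$\operatorname{Var}n_A(\eta)\le N$. So $n_A(\eta)\ge\E n_A(\eta)-2\sqrt N$ with
probability at least $3/4$. With probability at least $1/2$ this bound and the
conclusion of Lemma \ref{lem_mid} hold together. Markov's inequality now gives
\[
\E n_A(\eta)\le2\,\E\bigl(\I_\Omega\,n_{A_S}(4\eta^{1/16})\bigr)+KN\eta^c+2\sqrt N .
\]
We integrate with respect to $d\eta/\eta$, substitute $s=4\eta^{1/16}$, and average over
$z$. This yields
\[
\E\,\frac1N\int_{N^{-\beta}}^\tau n_A(\eta)\frac{d\eta}\eta
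\le32\,\E\Gamma+K\tau^c+\frac{2\beta\log N}{\sqrt N}.
\]
By Lemma \ref{lem_tiny}, the remaining part
$N^{-1}\int_0^{N^{-\beta}}n_A(\eta)\,d\eta/\eta$ is at most $9\Gamma$ with probability at
least $1-2\omega$. Together with \eqref{Gamma}, these two bounds imply
\[
\lim_{\tau\downarrow0}\limsup_{N\to\infty}\P(\Lambda_N(\tau)>\eps)
\le C\eps^{-1}\gamma\log(1/\gamma)+2\omega .
\]
The left hand side does not depend on $\gamma$, and the right hand side tends to $0$ as
$\gamma\to0$.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{main_thm}]
(a)$\Rightarrow$(d). We use Girko's Hermitization. With $z$ as in Proposition
\ref{pr_small}, put
\[
U_N(z)=N^{-1}\log|\det(\Xb-z)|
=N^{-1}\sum_j\log\max(s_j(\Xb-z),\tau)-\Lambda_N(\tau).
\]
By Lemma \ref{lem_fixed}, the first term on the right converges in probability to
$\int\log\max(s,\tau)\,d\nu_z(s)$. The large singular values are controlled here by the
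bound on $\|\Xb\|_2$. By \eqref{potential}, this integral decreases to $U(z)$ as
$\tau\downarrow0$, for almost all $z$. Proposition \ref{pr_small} therefore shows that
$U_N(z)-U(z)\to0$ in probability with respect to the joint law of $\Xb$ and $z$.

Consider the event $\|\Xb\|_2^2\le2N$, whose probability tends to $1$. On it
$\sum_j|\zeta_j|^2\le2N$, and so
\[
\int_{|z|\le2}U_N(z)^2\,d^2z\le N^{-1}\sum_j\int_{|z|\le2}\log^2|z-\zeta_j|\,d^2z\le C .
\]
By uniform integrability, $\int_{|z|\le2}|U_N-U|\,d^2z\to0$ in probability. For a smooth
function $f$ with compact support in $\{|z|<2\}$ we obtain, in probability,
\[
N^{-1}\sum_jf(\zeta_j)=\frac1{2\pi}\int\Delta f\;U_N\,d^2z\to
\frac1{2\pi}\int\Delta f\;U\,d^2z=\frac1\pi\int_{|z|\le1}f\,d^2z .
\]
The limit is a probability measure on $\{|z|<2\}$, so (d) follows.

(a)$\Rightarrow$(b). Realize all the matrices on one probability space. By (d),
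$H_N^{(\infty)}\to H^{(\infty)}$ uniformly, in probability. Together with Lemma
\ref{lem_fixed}, this shows that every subsequence has a further subsequence along
which the hypotheses of Lemma \ref{lem_unif} hold almost surely. That lemma gives (b).

The implication (b)$\Rightarrow$(c) follows by bounded convergence. The implications
(c)$\Rightarrow$(a) and (d)$\Rightarrow$(a) are Lemma \ref{lem_nec}.
\end{proof}

Corollary \ref{cor_two} follows from the theorem and Lemma \ref{lem_limit}. In the
setting of Corollary \ref{cor_iid}, condition \eqref{lind} holds by dominated
convergence, and $N^{-1}\|\Xb\|_2^2\to1$ almost surely by the strong law of large
numbers. Moreover, (d) holds almost surely by the theorem of Tao and Vu \cite{TV}.
Lemmas \ref{lem_fixed} and \ref{lem_unif} then give (b) almost surely.

\begin{thebibliography}{99}
\bibitem{AGT} N. Alexeev, F. G\"otze, A. Tikhomirov, \emph{Asymptotic distribution of
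singular values of powers of random matrices}, Lith. Math. J. 50 (2010), 121--132;
arXiv:1002.4442.
\bibitem{AGT2} N. Alexeev, F. G\"otze, A. Tikhomirov, \emph{On the asymptotic
distribution of the singular values of powers of random matrices}, arXiv:1012.2743.
\bibitem{Bai} Z. D. Bai, \emph{Circular law}, Ann. Probab. 25 (1997), 494--529.
\bibitem{BH} Z. D. Bai, J. Hu, \emph{A revisit of the circular law}, arXiv:2408.13490.
\bibitem{BC} C. Bordenave, D. Chafa\"\i, \emph{Around the circular law}, Probab.
Surveys 9 (2012), 1--89.
\bibitem{BLM} S. Boucheron, G. Lugosi, P. Massart, \emph{Concentration Inequalities},
Oxford University Press, 2013.
\bibitem{Chin} C. W. Chin, \emph{Necessary and sufficient conditions for convergence
to the semicircle distribution}, arXiv:2105.09519.
\bibitem{Ess} C. G. Esseen, \emph{On the concentration function of a sum of
independent random variables}, Z. Wahrsch. Verw. Gebiete 9 (1968), 290--308.
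\bibitem{Gir} V. L. Girko, \emph{The circular law}, Teor. Veroyatnost. i Primenen. 29
(1984), 669--679.
\bibitem{GKT} F. G\"otze, H. K\"osters, A. Tikhomirov, \emph{Asymptotic spectra of
matrix-valued functions of independent random matrices and free probability}, Random
Matrices Theory Appl. 4 (2015); arXiv:1408.1732.
\bibitem{HL} U. Haagerup, F. Larsen, \emph{Brown's spectral distribution measure for
$R$-diagonal elements in finite von Neumann algebras}, J. Funct. Anal. 176 (2000),
331--367.
\bibitem{HS} U. Haagerup, H. Schultz, \emph{Invariant subspaces for operators in a
general $\mathrm{II}_1$-factor}, Publ. Math. IH\'ES 109 (2009), 19--111.
\bibitem{HanSong} Y. Han, Z. Song, \emph{A new second-moment method for spectral
measures of inhomogeneous non-Hermitian random matrices}, arXiv:2611.25547.
\bibitem{HP} B. Hanin, G. Paouris, \emph{Non-asymptotic results for singular values of
Gaussian matrix products}, Geom. Funct. Anal. 31 (2021), 268--324.
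\bibitem{HJ} R. A. Horn, C. R. Johnson, \emph{Topics in Matrix Analysis}, Cambridge
University Press, 1991.
\bibitem{KPR} N. J. Kalton, N. T. Peck, J. W. Roberts, \emph{An F-space Sampler},
Cambridge University Press, 1984.
\bibitem{KM} V. Koltchinskii, S. Mendelson, \emph{Bounding the smallest singular value
of a random matrix without concentration}, Int. Math. Res. Not. (2015), 12991--13008.
\bibitem{New} C. M. Newman, \emph{The distribution of Lyapunov exponents: exact results
for random matrices}, Comm. Math. Phys. 103 (1986), 121--126.
\bibitem{RT} M. Rudelson, K. Tikhomirov, \emph{The sparse circular law under minimal
assumptions}, Geom. Funct. Anal. 29 (2019), 561--637.
\bibitem{RV} M. Rudelson, R. Vershynin, \emph{The Littlewood--Offord problem and
invertibility of random matrices}, Adv. Math. 218 (2008), 600--633.
\bibitem{SSS} A. Sah, J. Sahasrabudhe, M. Sawhney, \emph{The sparse circular law,
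revisited}, arXiv:2310.17600.
\bibitem{SD} M. Seleznova, N. D\"ornemann, \emph{Large powers of Ginibre matrices:
singular-value statistics via eigenvalue traces}, arXiv:2611.41087.
\bibitem{TV} T. Tao, V. Vu, \emph{Random matrices: universality of ESDs and the
circular law} (with an appendix by M. Krishnapur), Ann. Probab. 38 (2010), 2023--2065.
\bibitem{Yam} T. Yamamoto, \emph{On the extreme values of the roots of matrices},
J. Math. Soc. Japan 19 (1967), 173--178.
\bibitem{Yas} P. Yaskov, \emph{The necessary and sufficient conditions in the
Marchenko--Pastur theorem}, arXiv:1511.02711.
\end{thebibliography}
\end{document}
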